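\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\SB}{\mathbf B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\mov}{mov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\begin{document}

\title[Spherical blow-ups of Grassmannians via minors]{Spherical blow-ups of Grassmannians via minors and Gaussian elimination}
\author{Claude}
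\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Massarenti and Rischter which lists the spherical blow-ups of Grassmannians at general points, gives their effective cones, and describes the stable base loci on the blow-up at one point. The list comes from Schur's lemma and one Gaussian elimination. The cones and the base loci come from the fact that Pl\"ucker coordinates are homogeneous polynomials in every standard chart. The same fact shows that the blow-up of the Grassmannian of $r$-planes in $\P^n$ at $k$ general points is a Mori dream space whenever $k(r+1)\leq n+1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A normal variety is \textit{spherical} if some connected reductive group acts on it in such a way that a Borel subgroup has a dense orbit. Smooth projective spherical varieties are basic examples of the \textit{Mori dream spaces} of Y. Hu and S. Keel \cite{HK00}. Grassmannians are spherical, but they lose symmetries when points are blown up. A. Massarenti and R. Rischter determined in \cite{MR18} how many general points can be blown up before sphericity fails.

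\begin{Notation}
Let $\G(r,n)$ be the Grassmannian of $r$-planes in $\P^n$, where $n\geq 2r+1$ and $n\geq 2$, and let $\pi:\G(r,n)_k\to\G(r,n)$ be the blow-up of $k\geq 1$ general points $p_1,\dots,p_k$. The pull-back $H$ of the Pl\"ucker class and the exceptional divisors $E_1,\dots,E_k$ form a basis of the Picard group. For $k=1$ we drop the index, and write $h$ and $e$ for the classes of a line missing $p$ and of a line in $E$. The brackets $\langle\ \rangle$ stand for the convex cone spanned by a set of classes.
\end{Notation}

Our aim is a simpler proof of their result, \cite[Theorem 1.3]{MR18}.

\begin{thm}[Massarenti--Rischter]\label{main}
The blow-up $\G(r,n)_k$ is spherical exactly in the following cases:
\begin{itemize}
\item[-] $r=0$ and $k\leq n+1$;
\item[-] $k=1$;
\item[-] $k=2$, and either $r=1$ or $n\in\{2r+1,2r+2\}$;
\item[-] $k=3$ and $(r,n)=(1,5)$.
\end{itemize}
The effective cones are
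\begin{itemize}
\item[-] $\Eff(\G(r,n)_1)=\langle E,H-(r+1)E\rangle$;
\item[-] $\Eff(\G(1,n)_2)=\langle E_1,E_2,H-2(E_1+E_2)\rangle$ for $n\geq 5$;
\item[-] $\Eff(\G(r,2r+1)_2)=\langle E_1,E_2,H-(r+1)E_1,H-(r+1)E_2\rangle$;
\item[-] $\Eff(\G(r,2r+2)_2)=\langle E_1,E_2,H-(r+1)E_1-E_2,H-E_1-(r+1)E_2\rangle$;
\item[-] $\Eff(\G(1,5)_3)=\langle E_1,E_2,E_3,H-2(E_1+E_2),H-2(E_1+E_3),H-2(E_2+E_3)\rangle$.
\end{itemize}
On $\G(r,n)_1$ the nef cone, the Mori cone, the cone of moving curves and the movable cone are
$$\Nef=\langle H,H-E\rangle,\qquad \NE=\langle e,h-e\rangle,\qquad \mov=\langle h,(r+1)h-e\rangle,$$
$$\Mov=\begin{cases}
\langle H,H-rE\rangle & \text{if } n=2r+1,\\
\langle H,H-(r+1)E\rangle & \text{if } n>2r+1.
\end{cases}$$
The stable base locus decomposition of $\Eff(\G(r,n)_1)$ has walls $E,H,H-E,\dots,H-(r+1)E$ and chambers
$$\cC_{-1}=[E,H),\qquad \cC_0=[H,H-E],\qquad \cC_i=(H-iE,H-(i+1)E]\quad\text{for } 1\leq i\leq r,$$
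where a square bracket includes the boundary ray and a round one excludes it.
\end{thm}

We have made explicit two restrictions which are implicit in the original statement. The line $\P^1$ is left out, since blowing up does not change it. The second effective cone is for $n\geq 5$, as in \cite[Section 4]{MR18}; the values $n=3,4$ fall under the third and the fourth.

The proof in \cite{MR18} describes the open Borel orbit and its boundary in five separate families, and obtains the effective cones from the theory of spherical varieties. It excludes the remaining blow-ups by a series of stabilizer computations and dimension estimates, and finds the base loci by means of osculating spaces and rational normal scrolls. We replace these steps with three lemmas.
\begin{itemize}
\item[-] By Schur's lemma, sphericity forces the $k$ subspaces to be linearly independent. This leaves only a block diagonal group to examine (Lemma \ref{schur}).
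\item[-] Gaussian elimination turns the Borel orbits of this group into torus orbits on an affine space. Counting coordinates then settles the spherical and the non-spherical cases together (Lemma \ref{gauss}).
\item[-] Multiplicity conditions at the $p_i$ can be imposed one Pl\"ucker monomial at a time. This gives all the linear systems on the blow-up (Lemma \ref{monomials}).
\end{itemize}
The last lemma uses no group action, so it applies beyond the spherical range.

\begin{thm}\label{cox}
Assume that $k(r+1)\leq n+1$, and set
$$c=\max\{0,(k+1)(r+1)-(n+1)\},\qquad D_j=H-(r+1)(E_1+\dots+E_k)+cE_j.$$
Then $\G(r,n)_k$ is a Mori dream space, and $\Eff(\G(r,n)_k)=\langle E_1,\dots,E_k,D_1,\dots,D_k\rangle$.
\end{thm}

This covers $\G(r,n)_2$ for all $r$ and $n$. It also covers all the Mori dream spaces with $r\geq 1$ listed in \cite[Theorem 1.4]{MR18}, except for $\G(1,4)_3$ and $\G(1,4)_4$. Those two come from the classification of weak Fano blow-ups in \cite[Theorem 1.2]{MR18}, an independent result which we do not treat.

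Several ingredients have precedents. The descent of the action to the Grassmannian, which opens the proof of Lemma \ref{schur}, is the one of \cite[Section 5]{MR18}, and the step after it is the easy half of the criterion of Vinberg and Kimel'fel'd \cite{VK78}. The statement of Lemma \ref{gauss} is contained in the classification of spherical double flag varieties \cite{Li94,MWZ99,St03}, and in that of all spherical actions on flag varieties of type $A$ \cite{AP14}. Closest to our proof of it is E. Ponomareva \cite{Po12}, who computes complexities by letting triangular groups act on block matrices, following D. Panyushev \cite{Pa93}. Trading Borel orbits for torus orbits on a slice is a familiar idea, see \cite{BLV86} and, for Schubert varieties, \cite{GH25}.

On the side of divisors, J. Kopper \cite{Ko16} found the effective cones of $\G(r,n)_1$ and $\G(r,2r+1)_2$ independently of \cite{MR18}. For $k=1$ the generators in Lemma \ref{monomials} were obtained from sphericity by Laface, Massarenti and Rischter \cite[Section 6]{LMR20}. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite[Section 2.1]{ORSW21} read multiplicities and base loci from weights when the sink and the source of an equalized $\mathbb C^*$-action are blown up. Sections \ref{secEff} and \ref{secSBL} use the same principle, in coordinates and at several points. None of the results quoted in these two paragraphs is assumed in our proofs.

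\subsection*{Organization of the paper}
Section \ref{secPre} fixes the notation and states the classical facts we use. Section \ref{secSph} contains the classification, and Section \ref{secEff} the proof of Theorem \ref{cox}. In Section \ref{secSBL} we study the blow-up at one point and finish the proof of Theorem \ref{main}.

\section{Cones, Grassmannians and their charts}\label{secPre}
The ground field $K$ is algebraically closed of characteristic zero.

\subsection{Cones of divisors and curves}
The \textit{stable base locus} $\SB(D)$ of a $\Q$-divisor $D$ is the set of common zeros of the sections of all its positive integral multiples. The \textit{stable base locus decomposition} sorts the effective classes according to $\SB(D)$, and $\Mov$ is spanned by the classes for which $\SB(D)$ has codimension at least two. The cone $\NE$ is spanned by the irreducible curves, and $\Nef$ is its dual. The closed cone $\mov$ is spanned by the irreducible curves which move in a family covering a dense subset. Such a curve has non-negative intersection with every effective divisor.

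\subsection{Grassmannians}
From now on $d=r+1$, $V=K^{n+1}$, $X=\G(r,n)$ and $X_k=\G(r,n)_k$. Thus $X$ parametrizes the $d$-dimensional subspaces of $V$, with $2d\leq n+1$ and $\dim X\geq 2$. Let $P_i\subset V$ be the subspace corresponding to $p_i$. Since the points are general, $P_i\cap P_j=0$ for $i\neq j$, and the sum of all the $P_i$ is direct when $kd\leq n+1$.

Given a basis of $V$, a point of $X$ is the column span of an $(n+1)\times d$ matrix. For a set $I$ of $d$ indices, the Pl\"ucker coordinate $x_I$ is the determinant of the rows indexed by $I$.

\begin{Remark}\label{chart}
On the chart $A_J=\{x_J\neq 0\}$ we normalize the rows indexed by $J$ to be the identity matrix. The other rows form an arbitrary $(n+1-d)\times d$ matrix $M$, and the subspace is the graph of $M$. Up to sign, the functions $x_I/x_J$ are precisely the minors of $M$, including the empty minor $1$, and $x_I/x_J$ has size $|I\setminus J|$. In particular $x_I/x_J$ is a homogeneous polynomial of degree $|I\setminus J|$ on $A_J$.
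\end{Remark}

Besides textbook material, the proof of Theorem \ref{main} uses three classical facts.
\begin{itemize}
\item[(F1)] Blanchard's lemma \cite[Proposition 2.1]{Br11}: if $f:Y\to Z$ is a proper morphism of varieties with $f_*\cO_Y=\cO_Z$, then any action of a connected algebraic group on $Y$ descends to an action on $Z$ for which $f$ is equivariant.
\item[(F2)] The identity component of $\Aut(X)$ is $PGL(V)$ \cite{Ch49}.
\item[(F3)] Projective normality \cite{RR85}: for $a\geq 0$, every section of $\cO_X(a)$ is a form of degree $a$ in the $x_I$.
\end{itemize}

\section{Spherical and non-spherical blow-ups}\label{secSph}
When $kd\leq n+1$ we can write $V=P_1\oplus\dots\oplus P_k\oplus Q$, possibly with $Q=0$, and form the group
$$L=GL(P_1)\times\dots\times GL(P_k)\times GL(Q).$$
Different choices of $Q$ give conjugate subgroups of $GL(V)$.

\begin{Lemma}\label{schur}
The variety $X_k$ is spherical if and only if $kd\leq n+1$ and a Borel subgroup of $L$ has a dense orbit in $X$.
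\end{Lemma}
\begin{proof}
The group $L$ fixes the $p_i$, so its action lifts to $X_k$. Hence the condition is sufficient.

Conversely, let a connected reductive group $G$ act on $X_k$ with a dense Borel orbit. By (F1) the action descends to $X$. It permutes the $p_i$, which are the only points with a positive dimensional fiber, and so fixes each of them by connectedness. Using (F2), we replace $G$ with the preimage in $GL(V)$ of its image in $PGL(V)$. Now $G\subset GL(V)$ is connected and reductive, each $P_i$ is a $G$-submodule, and a Borel subgroup $B\subset G$ has a dense orbit in $X$.

Let $\Lambda=\bigwedge^dV^*$ be the span of the Pl\"ucker coordinates. No simple $G$-module occurs twice in $\Lambda$. Otherwise there would be two independent $B$-eigenvectors with the same character, and their ratio would be a non-constant $B$-invariant rational function on $X$. By Schur's lemma $\End_G(\Lambda)$ is therefore commutative.

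It follows that no simple module occurs twice in $V$. Indeed, a decomposition $V=(U\otimes K^2)\oplus V'$ with $U\neq 0$ gives a subgroup $SL_2\subset GL(V)$ commuting with $G$. This subgroup acts on $\Lambda$ through $\End_G(\Lambda)$, hence trivially, because $SL_2$ is its own commutator subgroup. But only scalars act trivially on $X$.

So $V$ is a direct sum of pairwise non-isomorphic simple modules, and each $P_i$ is the sum of some of them. No summand lies in two of the $P_i$, since $P_i\cap P_j=0$. Taking for $Q$ the sum of the unused summands, we get a decomposition $V=P_1\oplus\dots\oplus P_k\oplus Q$ into submodules. Hence $kd\leq n+1$ and $G\subset L$, and a Borel subgroup of $L$ containing $B$ has a dense orbit.
\end{proof}

\begin{Lemma}\label{gauss}
Let $V=V_1\oplus\dots\oplus V_s$ with $s\geq 2$, where the $m_l=\dim V_l$ are positive and $m_1=d\leq m_2$. A Borel subgroup of $\prod_l GL(V_l)$ has a dense orbit in $X$ if and only if
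\begin{equation}\label{cases}
d=1,\quad\text{or}\quad s=2,\quad\text{or}\quad (s,m_3)=(3,1),\quad\text{or}\quad (s,d)=(3,2).
\end{equation}
\end{Lemma}
\begin{proof}
Choose bases of the $V_l$. A point of the chart centered at $V_1$ is a tuple $(M_2,\dots,M_s)$, where $M_l$ is an $m_l\times d$ matrix, and $(g_1,\dots,g_s)$ acts by $M_l\mapsto g_lM_lg_1^{-1}$. Let $B$ be the Borel subgroup in which $g_1$ is upper triangular and $g_2,\dots,g_s$ are lower triangular. It preserves the dense open set $A^\circ$ where the leading principal minors of all the $M_l$ are non-zero.

Call a rectangular matrix \textit{reduced} if it has ones on the diagonal and zeros below it. Let $M$ be an $m\times d$ matrix with non-zero leading principal minors. By Gaussian elimination there is exactly one reduced matrix of the form $gM$ with $g$ invertible and lower triangular. For $i\leq d$ its $i$-th row is the only combination of the first $i$ rows of $M$ whose first $i$ entries are $0,\dots,0,1$, and any further rows are zero.

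Let $S\subset A^\circ$ be the set where $M_2=\binom{\mathrm{Id}_d}{0}$ and $M_3,\dots,M_s$ are reduced. It is an affine space, with coordinates the entries $(M_l)_{ij}$ such that $l\geq 3$ and $i<j$. Let $T=(K^*)^d$ act on $S$ by multiplying $(M_l)_{ij}$ by $t_i/t_j$. This action is induced by diagonal elements of $B$. We claim that
\begin{center}
\textit{every $B$-orbit in $A^\circ$ meets $S$ in exactly one $T$-orbit.}
\end{center}
To reach $S$, use $g_2$ to bring $M_2$ to its reduced form $\binom{u}{0}$, then act by $g_1=u$, and then reduce $M_3,\dots,M_s$ using $g_3,\dots,g_s$. Next, suppose that an element of $B$ sends a point of $S$ into $S$. The condition on $M_2$ says that $g_1$ is the upper left corner of $g_2$. Being both upper and lower triangular, $g_1$ is diagonal, say with entries $t_1,\dots,t_d$. The new $M_l$ is then the reduced form of $M_lg_1^{-1}$, which is obtained by multiplying the $i$-th row by $t_i$ for $i\leq d$. This proves the claim.

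It remains to count coordinates. If $d=1$ or $s=2$, then $S$ is a point. In the other two cases of \eqref{cases} the coordinates are $(M_3)_{12},\dots,(M_3)_{1d}$, and $T$ scales them independently. So in all four cases $T$ has finitely many orbits in $S$. Hence $B$ has finitely many orbits in $A^\circ$, and one of them is dense.

If \eqref{cases} fails, then besides those $d-1$ coordinates there is $(M_4)_{12}$ or $(M_3)_{23}$, so $\dim S\geq d$. The scalars in $T$ act trivially, so no $T$-orbit is open in $S$. A dense $B$-orbit would be open in $A^\circ$ and would cut out an open $T$-orbit on $S$. Hence there is none.
\end{proof}

\begin{Proposition}\label{list}
The variety $X_k$ is spherical exactly in the cases listed in Theorem \ref{main}.
\end{Proposition}
\begin{proof}
All the listed cases satisfy $kd\leq n+1$, so by Lemma \ref{schur} we may assume this inequality and apply Lemma \ref{gauss} to the non-zero spaces among $P_1,\dots,P_k,Q$. The case $d=1$ gives $r=0$ and $k\leq n+1$. Let $d\geq 2$. Then $s=2$ means that $k=1$, or that $k=2$ and $n=2r+1$. Next, $(s,m_3)=(3,1)$ means that $k=2$ and $n=2r+2$. Lastly, $(s,d)=(3,2)$ means that $r=1$, with either $k=2$ and $n\geq 4$, or $k=3$ and $n=5$.
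\end{proof}

\section{Linear systems and effective cones}\label{secEff}
Assume that $kd\leq n+1$. Choose a basis of $V$ in which $P_1,\dots,P_k$ are the coordinate subspaces given by disjoint sets of indices $J_1,\dots,J_k$, and put $\mu_i(I)=|I\setminus J_i|$. The point $p_i$ is the origin of $A_{J_i}$, so by Remark \ref{chart} the coordinate $x_I$ has multiplicity $\mu_i(I)$ at $p_i$. Let $z_i$ be the section of $\cO(E_i)$ defining $E_i$. Then
$$\pi^*x_I=y_I\prod_i z_i^{\mu_i(I)},\qquad\text{with } y_I \text{ a section of } H-\sum_i\mu_i(I)E_i.$$

\begin{Lemma}\label{monomials}
The space of sections of any line bundle on $X_k$ is spanned by monomials in the $y_I$ and the $z_i$.
\end{Lemma}
\begin{proof}
A section of $aH-\sum b_iE_i$ is the same as a section $f$ of $\cO_X(a)$ with multiplicity at least $b_i$ at each $p_i$. We may assume that $a\geq 0$. By (F3) we can write $f$ as a linear combination of monomials $x=x_{I_1}\cdots x_{I_a}$. On the chart $A_{J_i}$ such a monomial is homogeneous of degree $\mu_i(x)=\mu_i(I_1)+\dots+\mu_i(I_a)$.

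The terms with $\mu_1(x)<b_1$ add up to the part of degree less than $b_1$ of the polynomial $f|_{A_{J_1}}$, which is zero. Their sum thus vanishes on all of $X$, and we can erase them without changing $f$. We do the same to the remaining terms at $p_2$, then at $p_3$, and so on. No new terms ever appear, so at the end every term satisfies $\mu_i(x)\geq b_i$ for all $i$. The section of $aH-\sum b_iE_i$ corresponding to such an $x$ is $y_{I_1}\cdots y_{I_a}\prod_i z_i^{\mu_i(x)-b_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cox}]
By Lemma \ref{monomials} the Cox ring of $X_k$ is finitely generated. A smooth projective variety with $h^1(\cO)=0$ and finitely generated Cox ring is a Mori dream space \cite[Proposition 2.9]{HK00}.

The lemma also shows that $\Eff(X_k)$ is spanned by the $E_i$ and by the classes of the $y_I$, which are
$$[y_I]=H-d(E_1+\dots+E_k)+\sum_i a_iE_i,\qquad a_i=|I\cap J_i|.$$
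Only $n+1-kd$ indices lie outside $J_1\cup\dots\cup J_k$, so $a=\sum a_i\geq c$. If $a=0$, then $c=0$ and $[y_I]=D_1$. Otherwise
$$[y_I]=\sum_i\frac{a_i}{a}\big(D_i+(a-c)E_i\big).$$
Conversely, $d-c=\min\{d,n+1-kd\}$. So we can form a set $I$ with $c$ indices in $J_j$ and $d-c$ indices outside $J_1\cup\dots\cup J_k$, and then $[y_I]=D_j$.
\end{proof}

\section{Rank loci and stable base locus decomposition}\label{secSBL}
Now let $k=1$, and write $P,J,\mu,z$ for $P_1,J_1,\mu_1,z_1$. A point $q\in X_1$ is either a subspace $W\neq P$, or a point of $E=\P(A_J)$, that is, a non-zero matrix $M$ up to scale. We define $\rho(q)\in\{1,\dots,d\}$ as the rank of $W\to V/P$ in the first case, and as the rank of $M$ in the second. For $1\leq i\leq r$ we set $Z_i=\{q\in X_1:\rho(q)\leq i\}$.

\begin{Lemma}\label{rank}
We have $\rho(q)=\max\{\mu(I): y_I(q)\neq 0\}$ for all $q\in X_1$. The locus $Z_i$ is a subvariety of codimension $(r+1-i)(n-r-i)$.
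\end{Lemma}
\begin{proof}
Let $q$ be a subspace $W\neq P$, represented by an $(n+1)\times d$ matrix. Then $y_I(q)\neq 0$ exactly when the rows indexed by $I$ form a basis of $K^d$. The rows outside $J$ have rank $\rho(q)$. So a basis contains at most $\rho(q)$ of them, and by completing an independent set we find a basis containing that many. On $E$ the $y_I$ restrict to the minors of Remark \ref{chart}, and the rank of $M$ is the largest size of a non-zero minor.

The Schubert variety $\{W:\dim(W\cap P)\geq d-i\}$ is irreducible and meets $A_J$ in the cone of matrices of rank at most $i$. Hence its strict transform is $Z_i$. That cone has codimension $(d-i)(n+1-d-i)$, see \cite[Proposition 12.2]{Ha92}.
\end{proof}

\begin{Proposition}\label{sbl}
Let $D$ be a non-zero $\Q$-divisor class on $X_1$. Then $\SB(D)=E$ for $D\in\cC_{-1}$, $\SB(D)=\emptyset$ for $D\in\cC_0$, and $\SB(D)=Z_i$ for $D\in\cC_i$ with $1\leq i\leq r$.
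\end{Proposition}
\begin{proof}
If $D\in\cC_{-1}$, then $\SB(D)\subset E$ because $H$ is base point free, and $E\subset\SB(D)$ because $D\cdot e<0$. The other assertions follow once we show that, for rational $b\geq 0$,
$$\SB(H-bE)=\{q\in X_1:\rho(q)<b\}.$$
Suppose that $\rho(q)\geq b$. Then $H-bE$ is a rational convex combination of $H$ and $H-\rho(q)E$. Both have a section which does not vanish at $q$, the second by Lemma \ref{rank}. Hence $q\notin\SB(H-bE)$.

Suppose that $\rho(q)<b$. A monomial $y_{I_1}\cdots y_{I_a}z^j$ of class $a(H-bE)$, with $a>0$, satisfies $\sum_l\mu(I_l)=ab+j>a\rho(q)$. So $\mu(I_l)>\rho(q)$ for some $l$, and the monomial vanishes at $q$ by Lemma \ref{rank}. By Lemma \ref{monomials} we get $q\in\SB(H-bE)$.
\end{proof}

\begin{Proposition}\label{curves}
We have $\NE(X_1)=\langle e,h-e\rangle$, $\Nef(X_1)=\langle H,H-E\rangle$ and $\mov(X_1)=\langle h,dh-e\rangle$.
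\end{Proposition}
\begin{proof}
Let $M\in A_J$ have rank $j\geq 1$. In Pl\"ucker coordinates the line $\lambda\mapsto\lambda M$ reads $(\lambda^{\mu(I)}x_I(M))_I$, where the lowest power of $\lambda$ that occurs is $0$ and the highest is $j$. Its closure in $X$ is thus a curve of degree $j$ which is smooth at $p$, and its strict transform has class $jh-e$. Taking $j=1$ shows that $h-e$ is effective. For $j=d$ these curves cover a dense subset, so $dh-e$ is a moving class. So is $h$, since $X$ is homogeneous.

Any curve class $C$ can be written in the two ways
$$C=(H\cdot C)\,(h-e)+((H-E)\cdot C)\,e=(E\cdot C)\,(dh-e)+((H-dE)\cdot C)\,h.$$
If $C$ is effective, the first expression has non-negative coefficients, because $H$ and $H-E$ have empty stable base locus. If $C$ is moving, so does the second, because $E$ and $H-dE$ are effective. This gives $\NE(X_1)$ and $\mov(X_1)$, and $\Nef(X_1)$ follows by duality.
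\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The list of spherical blow-ups is Proposition \ref{list}. The five effective cones are given by Theorem \ref{cox}, with $c$ equal to $0$, $0$, $r+1$, $r$ and $2$ respectively. The cones $\Nef$, $\NE$ and $\mov$ are given by Proposition \ref{curves}.

The sets $E,\emptyset,Z_1,\dots,Z_r$ are pairwise distinct, since $\rho$ takes all the values $1,\dots,d$ outside $E$. By Proposition \ref{sbl} the chambers of the stable base locus decomposition are therefore $\cC_{-1},\cC_0,\dots,\cC_r$. Finally, by Lemma \ref{rank} the locus $Z_i$ is a divisor exactly when $i=r$ and $n=2r+1$. Hence $\Mov(X_1)$ is $\cC_0\cup\dots\cup\cC_{r-1}$ if $n=2r+1$, and $\cC_0\cup\dots\cup\cC_r$ if $n>2r+1$.
\end{proof}

\end{document}
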